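\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\title{Presenting affine quantum Schur algebras in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0mm}{\baselineskip}{-0.5em}{\normalfont\normalsize\bfseries}}
\@addtoreset{equation}{subsection}
\makeatother
\renewcommand{\theequation}{\alph{equation}}
\newenvironment{pf}{{\em Proof.}}{\hfill$\square$\par\medskip}
\newenvironment{xlem}{{\bf Lemma\ }\em}{\par\medskip}
\newenvironment{xthm}{{\bf Theorem\ }\em}{\par\medskip}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathbf U}
\newcommand{\Ud}{\dot{\mathbf U}_{\mathcal A}}
\newcommand{\bS}{\mathbf S}
\newcommand{\Sz}{S_{\mathcal A}}
\newcommand{\gl}{\mathfrak{gl}}
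\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\tK}{\widetilde K}
\newcommand{\vb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\qb}[2]{\binom{#1}{#2}_{\!q}}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}
\maketitle

\begin{abstract}
We give a finite presentation of the affine quantum Schur algebra
$\widehat S_v(n,d)$ for every $n\ge2$ and every $d$. Presentations
were known for $n\ge d$. Over $\Q(v)$ one adjoins
$\lfloor d/n\rfloor+1$ central elements to the generators of Doty and
Giaquinto, imposes one new relation, and inverts one element. We also
find generators for the kernel of the map from the quantum loop
algebra of $\gl_n$, over $\Q(v)$ and over $\Z[v,v^{-1}]$, and an
explicit finite presentation of the integral form.
\end{abstract}

\section{Introduction}

Doty and Giaquinto \cite{DG1} showed that the quantum Schur algebra
$S_v(2,d)$ is the quotient of $\U_v(\gl_2)$ by the relation
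$K_1K_2=v^d$ and the minimal polynomial of $K_1$. They extended this
to $S_v(n,d)$ in \cite{DG2}, and generalized $q$-Schur algebras of any
finite type were presented in \cite{Do,DGS}. In this paper we solve
the same problem for all the affine quantum Schur algebras
$\widehat S_v(n,d)$, $n\ge2$, of \cite{GV,Gr,Lu2}.

Let $\U$ be the quantum loop algebra of $\gl_n$. It is generated by
Chevalley elements $e_i,f_i,K_i^{\pm1}$ ($i\in\Z/n\Z$) and infinitely
many central elements, and there is a surjection
$$\xi:\U\longrightarrow\widehat S_v(n,d).$$
For $n>d$ the central elements are not needed, and Doty and Green
\cite{DGr} and McGerty \cite{Mc} proved that the relations of
\cite{DG2} again give a presentation. For $n\le d$ the Chevalley
elements generate a proper subalgebra, which is presented in
\cite{Mc}. Deng, Du and Fu \cite[Thm.~5.3.5]{DDF} treated $n=d$ and
left the case $n<d$ open \cite[Rem.~5.3.6]{DDF}. Thus for $\gl_2$ only
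the degrees $d\le2$ were covered. Two later results come close. Fu and
Liu \cite{FL} presented the specialization at $v=1$ over $\Q$, for all
$n$ and $d$, by infinitely many generators and relations. Shen, Song
and Wang \cite{SSW} presented a monoidal category of webs whose
objects are compositions with any number of parts. For $n<d$ the
algebra $\widehat S_v(n,d)$ involves only some of those objects, so
their relations do not present it.

Put $m=\lfloor d/n\rfloor$. Our main result is that, once central
elements $y_1,\dots,y_{m+1}$ are adjoined, the relations of \cite{DG2}
have to be supplemented only by
$$w_{(m+1)\delta}+y_1w_{m\delta}+\dots+y_mw_\delta+y_{m+1}=0$$
and by the invertibility of one element. Here the $w_{k\delta}$ are
noncommutative polynomials in the $e_i$ which do not depend on $d$. We
also obtain a list of generators for the kernel of $\xi$, in which
none of the new relations is redundant.

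Let $\A=\Z[v,v^{-1}]$. Du and Fu \cite{DF} proved that $\xi$ is
surjective on integral forms. We find generators for the integral
kernel as well, and we give a finite presentation of the $\A$-form of
$\widehat S_v(n,d)$ by quadratic reduction formulas. This presentation
survives any change of base ring, so it holds at roots of unity and in
positive characteristic. The reduction to a single relation uses
complete reducibility for $\U_v(\mathfrak{sl}_2)$, and we assert it
only over $\Q(v)$.

The proof in \cite{DG1} straightens monomials in a triangular
decomposition and counts dimensions. Here we use instead that
$\widehat S_v(n,d)$ is obtained from its upper triangular part, which
is controlled by the Hall algebra of a cyclic quiver \cite{VV}, by
inverting a shift element $\rho$. The model is the description of the
spherical Hecke algebra in \cite[Ch.~V]{Ma}. For the upper triangular
part in finite type see \cite{JS}. The element $\rho$ is the extra
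generator used for $n=d$ in \cite{DDF}; see also \cite{MT}. The main
new step is Theorem \ref{prop}, which derives the weight-dependent
relations of the upper triangular part from the single relation above.

\section{Statement of results}

\subsection{}\label{not}
Fix $n\ge2$ and $d\ge0$, and put $I=\Z/n\Z$. Let $\eps_i$ ($i\in I$)
be the standard basis of $\Z^I$, and put
$\alpha_i=\eps_i-\eps_{i+1}$ and $\delta=\sum_i\eps_i$. For $a\in\Z^I$
we write $|a|$ for the sum of its entries and $\min a$ for the least
one, and we define $\tau a$ by $(\tau a)_i=a_{i-1}$. The order $\le$
is componentwise, and $a\cdot b=\sum_ia_ib_i$. Set
$$\Lambda=\{\la\in\N^I: |\la|=d\},\qquad m=\lfloor d/n\rfloor.$$
An element of $\Lambda$ is {\em balanced} if its entries lie in
$\{m,m+1\}$. We fix a balanced element $\mu$; note that $\min\mu=m$.

The symbols $[r]$, $\vb rs$ and $X^{(t)}=X^t/[t]!$ denote the usual
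symmetric quantum integers, binomial coefficients and divided powers.
With $q=v^2$ we put $\qb rs=v^{s(r-s)}\vb rs$. Here $r$ may be
negative, and both binomial coefficients are zero for $s<0$. We write
$[X;c]=(v^cX-v^{-c}X^{-1})/(v-v^{-1})$.

Let $\U'$ be the $\Q(v)$-algebra generated by $e_i$, $f_i$ and
commuting invertible elements $K_i$ ($i\in I$), subject to
\begin{gather*}
K_ie_jK_i^{-1}=v^{\eps_i\cdot\alpha_j}e_j,\qquad
K_if_jK_i^{-1}=v^{-\eps_i\cdot\alpha_j}f_j,\\
e_if_j-f_je_i=\delta_{ij}[\tK_i;0],\qquad\text{where }\tK_i=K_iK_{i+1}^{-1},
\end{gather*}
and the quantum Serre relations for the Cartan matrix
$(\alpha_i\cdot\alpha_j)$. Let $\U'_d$ be its quotient by the
relations of Doty and Giaquinto,
\begin{equation}
K_1\cdots K_n=v^d,\qquad (K_i-1)(K_i-v)\cdots(K_i-v^d)=0\quad(i\in I).
\end{equation}
In $\U'_d$ there are orthogonal idempotents $1_\la$ ($\la\in\Lambda$)
with sum $1$ such that $K_i=\sum_\la v^{\la_i}1_\la$.

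The subalgebra $\U'^+$ generated by the $e_i$ is graded by $\N^I$,
with $e_i$ in degree $\eps_i$. By Lemma \ref{whit} there are unique
elements $w_a\in\U'^+$ of degree $a\in\N^I$ such that
\begin{equation}
w_0=1,\qquad w_af_i-f_iw_a=[\tK_i;a_{i+1}-a_i+1]\,w_{a-\eps_i}\quad(i\in I).
\end{equation}
Here and below, symbols such as $w_a$ and $E_a$ stand for zero when
$a\notin\N^I$. For example $w_{t\eps_i}=e_i^{(t)}$, and if $n=2$ then
$w_\delta=(e_1e_2+e_2e_1)/[2]$.

We write $\bS$ for $\widehat S_v(n,d)$ over $\Q(v)$ and $\Sz$ for its
$\A$-form. The definitions are recalled in \ref{schur}.

\subsection{}\label{T1}
\begin{xthm}
The algebra $\bS$ is isomorphic to the $\Q(v)$-algebra generated by
$\U'_d$, central elements $y_1,\dots,y_{m+1}$, and an element $x$,
subject to the relations
\begin{align}
&E_{(m+1)\delta}=0,\\
&x=1_\mu x1_\mu,\qquad xE_{m\delta}=E_{m\delta}\,x=1_\mu,
\end{align}
where $E_{k\delta}=w_{k\delta}+y_1w_{(k-1)\delta}+\dots+y_k$ (so $E_0=1$).
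\end{xthm}

With more generators one can avoid solving \ref{not}(b), and every
relation is then in closed form.

\subsection{}\label{T2}
\begin{xthm}
The algebra $\bS$ is isomorphic to the $\Q(v)$-algebra generated by
$\U'_d$, elements $E_a$ $(0\le a\le(m+1)\delta)$, and an element $x$,
subject to \ref{T1}(a), \ref{T1}(b) and
\begin{align}
&E_0=1,\qquad K_iE_aK_i^{-1}=v^{a_i-a_{i-1}}E_a,\\
&E_af_i-f_iE_a=[\tK_i;a_{i+1}-a_i+1]\,E_{a-\eps_i},\\
&E_{k\delta}E_{l\delta}=E_{l\delta}E_{k\delta}.
\end{align}
\end{xthm}

The next two theorems describe the kernel of $\xi$. In them $E_a$ and
$F_a$ ($a\in\N^I$) are the semisimple generators of the two halves of
$\U$, and $\Ud$ is the modified integral form; see \ref{hall}. By
Lemma \ref{whit} this use of $E_a$ agrees with the previous one.

\subsection{}\label{T3}
\begin{xthm}
The map $\xi$ identifies $\bS$ with the quotient of $\U$ by the
relations \ref{not}(a) and
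\begin{align}
&E_{k\delta}=0&&(k>m),\\
&1_\mu E_\mu F_{k\delta}=1_\mu E_{\mu-k\delta}&&(k\ge1).
\end{align}
No relation in (a) or (b) is a consequence of the remaining ones.
\end{xthm}

\subsection{}\label{T4}
\begin{xthm}
The map $\xi$ identifies $\Sz$ with the quotient of $\Ud$ by the
relations
\begin{align}
&1_\la=0&&(\la\notin\Lambda),\\
&1_\la E_{k\delta}=0&&(\la\in\Lambda,\ k>\min\la),\\
&1_\la E_\la F_{k\delta}=1_\la F_{k\delta}E_\la=1_\la E_{\la-k\delta}
&&(\la\in\Lambda,\ k\ge1).
\end{align}
\end{xthm}

To get a finite presentation over $\A$ we need relations among the
semisimple generators $u_a$ of the Hall algebra $H$. Finding such
relations is one of the problems listed in the introduction of
\cite{DDF}. They are simplest for the untwisted product $\circ$. For
$s\in\Z^I$ and $k\in\N^I$ put
$$\gamma(s,k)=(-1)^{|k|}q^{\sum_j\binom{k_j}2}
\left(\prod_{j\in I}\qb{s_j+k_j}{k_j}
-(-1)^nq^{|s|+|k|}\prod_{j\in I}\qb{s_j+k_j-1}{k_j-1}\right).$$

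\subsection{}\label{T5}
\begin{xthm}
Let $a,b\in\N^I$ and $s_j=a_j-b_{j+1}$. If some $s_j$ is negative,
then
\begin{equation}
u_a\circ u_b=-\sum_{0\le k\le b,\ k\ne0}\gamma(s,k)\,u_{a+k}\circ u_{b-k}.
\end{equation}
These relations and $u_0=1$ present the $\A$-algebra $(H,\circ)$.
\end{xthm}

\subsection{}\label{T6}
\begin{xthm}
The algebra $\Sz$ is isomorphic to the $\A$-algebra generated by
$1_\la$ $(\la\in\Lambda)$, $\chi_a$ $(a\in\N^I,\ |a|\le d)$ and
$\rho^{-1}$, subject to the relations
\begin{align}
&1_\la1_\nu=\delta_{\la\nu}1_\la,\qquad \textstyle\sum_\la1_\la=\chi_0=1,\\
&1_\la\chi_a=\chi_a1_{\la-a+\tau a}\ \text{ if }a\le\la,\qquad
1_\la\chi_a=0\ \text{ otherwise},\\
&\chi_a\chi_b=-\sum_{0\le k\le b,\ k\ne0}\gamma(s,k)\,\chi_{a+k}\chi_{b-k}
\quad\text{if some }s_j=a_j-b_{j+1}<0,\\
&\rho\rho^{-1}=\rho^{-1}\rho=1,\qquad\text{where }
\rho=\textstyle\sum_\la1_\la\chi_\la.
\end{align}
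In (c) we read $\chi_{a+k}$ as zero when $|a+k|>d$. The same
presentation holds for $\Sz\otimes_\A\Bbbk$ over any commutative
$\A$-algebra $\Bbbk$.
\end{xthm}

\section{Quantum loop algebras}

\subsection{}\label{hall}
By a {\em module} we mean in this section a finite-dimensional
nilpotent representation of the quiver with vertices $I$ and arrows
$i\to i+1$. Each is a direct sum of uniserial modules, and these are
determined by their top and length. Let $M_a$ be the semisimple module
of dimension vector $a$.

The Hall algebra $H$ is the free $\A$-module on the isomorphism classes
$u_M$, with the product $u_M\circ u_N=\sum_Pg^P_{MN}(q)u_P$. The
polynomial $g^P_{MN}$ counts, over $\mathbb F_q$, the submodules of
$P$ isomorphic to $N$ with quotient isomorphic to $M$. If $M$ and $N$
have dimension vectors $a$ and $b$, the twisted product is
$u_Mu_N=v^{a\cdot b-\tau a\cdot b}\,u_M\circ u_N$. Put
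$$u_a=u_{M_a},\qquad E_a=v^{a\cdot a-|a|}u_a.$$

Fix $c\in\N^I$. The modules of dimension vector $c$ with
$\rad^2=0$ are classified by the dimension vector $r$ of the radical,
which is any $r\in\N^I$ with $r_j+r_{j+1}\le c_j$ for all $j$. Call
them $N_r$. The socle of $N_r$ has dimension $c_j-r_{j+1}$ at $j$. A
submodule is semisimple with semisimple quotient exactly when it lies
between the radical and the socle. Hence for $0\le b\le c$
\begin{equation}
u_{c-b}\circ u_b=\sum_r\prod_j\qb{c_j-r_j-r_{j+1}}{b_j-r_j}\,u_{N_r}.
\end{equation}

We use the following description of $\U$, from \cite[Ch.~2]{DDF}; it
rests on work of Schiffmann \cite{Sch} and Hubery \cite{Hu}. One has
$\U=\U'\otimes\Q(v)[z_s^+,z_s^-:s\ge1]$ with $z_s^\pm$ central, and
$\U=\U^+\otimes\U^0\otimes\U^-$, where $\U^0$ is the Laurent
polynomial ring in the $K_i$. The subalgebra
$\U^+=\U'^+\otimes\Q(v)[z_s^+:s\ge1]$ is $\Q(v)\otimes H$ with the
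twisted product. Here $e_i^{(t)}=E_{t\eps_i}$, and $z_s^+$ has degree
$s\delta$. There is an anti-isomorphism $h\mapsto h^-$ from $\U^+$ to
$\U^-$ taking $e_i$ to $f_i$ and $z_s^+$ to $z_s^-$. Put $F_a=E_a^-$.

We say that $z$ has {\em weight} $\beta$ if
$K_izK_i^{-1}=v^{\beta_i}z$ for all $i$. Thus $E_a$ has weight
$a-\tau a$. The modified form of $\U$ has orthogonal idempotents
$1_\la$ ($\la\in\Z^I$) with $K_i1_\la=v^{\la_i}1_\la$, and
$1_\la z=z1_{\la-\beta}$ for $z$ of weight $\beta$. Its
$\A$-subalgebra generated by all $1_\la E_a$ and $1_\la F_a$ is $\Ud$.

\subsection{}\label{schur}
We recall the definition of $\Sz$ from \cite{Lu2}. Consider chains
$L=(L_i)_{i\in\Z}$ of $\mathbb F_q[\varpi]$-lattices in
$\mathbb F_q[\varpi,\varpi^{-1}]^d$ with $L_{i-1}\subseteq L_i$ and
$L_{i-n}=\varpi L_i$. The {\em type} $\la\in\Lambda$ of $L$ is given by
$\la_i=\dim L_i/L_{i-1}$. The characteristic functions of the orbits
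of $GL_d(\mathbb F_q[\varpi,\varpi^{-1}])$ on pairs of chains multiply
by convolution, with structure constants polynomial in $q$. These
polynomials define $\Sz$, and $\bS=\Q(v)\otimes\Sz$. Identities in
$\Sz$ may be checked on functions, for all prime powers $q$.

If $L'\subseteq L$ then $L/L'=(L_i/L'_i)_{i\in I}$ is a module. The
pairs with $L$ of type $\la$ and $L/L'\cong M$ form one orbit if the
top of $M$ has dimension vector $\le\la$, and there are none
otherwise. Let $\chi_{\la,M}$ be the characteristic function of this
set. The nonzero $\chi_{\la,M}$ are a basis of a subalgebra $\Sz^+$,
and $u_M\mapsto\sum_\la\chi_{\la,M}$ is a homomorphism from
$(H,\circ)$. Put $1_\la=\chi_{\la,0}$ and
$\chi_a=\sum_\la\chi_{\la,M_a}$.

By \cite[3.6.3, 3.8.1]{DDF} (see also \cite{VV}) there is a surjective
homomorphism $\xi=\xi_d:\U\to\bS$ with $K_i\mapsto\sum v^{\la_i}1_\la$,
under which $1_\la u_M$ becomes a power of $v$ times $\chi_{\la,M}$.
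We omit $\xi$ from the notation when no confusion can arise. If $L$
has type $\la$, then
\begin{equation}
\begin{aligned}
E_a(L,L')&=v^{-\sum_ja_j(\la_j-a_j)}&&\text{if }L'\subseteq L,\ L/L'\cong M_a,\\
F_a(L,L')&=v^{-\sum_ja_j(\la_{j+1}-a_j)}&&\text{if }L\subseteq L',\ L'/L\cong M_a,
\end{aligned}
\end{equation}
and these functions vanish elsewhere. In particular $1_\la E_a=0$ in
$\bS$ unless $a\le\la$, and $E_a=F_a=0$ in $\bS$ if $|a|>d$.

Define $\tau L$ by $(\tau L)_i=L_{i-1}$. Then $L/L'$ is semisimple
exactly when $\tau L\subseteq L'\subseteq L$. So
$$\rho=\sum_{\la\in\Lambda}1_\la E_\la=\sum_{\la\in\Lambda}1_\la\chi_\la$$
is the characteristic function of the pairs $(L,\tau L)$. It is
invertible, and $(\rho g)(L,L')=g(\tau L,L')$ for any function $g$.
From (a) we read off
\begin{equation}
\rho1_{\tau\la}=1_\la\rho,\quad \rho E_{\tau a}=E_a\rho,\quad
\rho F_{\tau a}=F_a\rho,\quad \rho F_a=\sum_\la1_\la E_{\la-a}.
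\end{equation}
On any given orbit we have $L'\subseteq\tau^{-N}L$ for large $N$.
Therefore
\begin{equation}
\rho\Sz^+=\Sz^+\rho,\qquad \Sz=\bigcup_{N\ge0}\rho^{-N}\Sz^+.
\end{equation}

Call a sequence $(a^1,\dots,a^p)$ of nonzero elements of $\N^I$
{\em normal} if $a^{s+1}\le\tau a^s$ for all $s$. For the empty
sequence we read $a^1$ as $0$. The next lemma is essentially in
\cite{VV}.

\subsection{}\label{basis}
\begin{xlem}
The products $u_{a^1}\circ\dots\circ u_{a^p}$ over normal sequences
are an $\A$-basis of $H$. The products $1_\la\chi_{a^1}\cdots\chi_{a^p}$
over $\la\in\Lambda$ and normal sequences with $a^1\le\la$ are an
$\A$-basis of $\Sz^+$.
\end{xlem}

\begin{pf}
Attach to $M$ the dimension vectors $a^s$ of $\rad^{s-1}M/\rad^sM$.
The uniserial module with top $i$ and length $s$ occurs
$a^s_{i+s-1}-a^{s+1}_{i+s}$ times in $M$, so this is a bijection from
isomorphism classes to normal sequences. Suppose that
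$N=N^0\supseteq N^1\supseteq\cdots$ is a filtration with factors
$M_{a^1},M_{a^2},\dots$. Then $\rad^sN\subseteq N^s$. So either it is
the radical filtration and $N\cong M$, or
$\sum_s\dim\rad^sN<\sum_s\dim\rad^sM$. Both families are therefore
unitriangular with respect to the given bases.
\end{pf}

\subsection{}\label{serre}
\begin{xlem}
The following hold in $H$.
\begin{align}
&E_c\in\textstyle\sum_{t\ge1}\A\,E_{c-t\eps_i}e_i^{(t)}
&&\text{if }c_{i-1}<c_i,\\
&E_c\in\textstyle\sum_{t\ge1}\A\,e_i^{(t)}E_{c-t\eps_i}
&&\text{if }c_i>c_{i+1},\\
&E_c\in v^{\Z}\,e_{n-1}^{(c_{n-1})}\cdots e_1^{(c_1)}&&\text{if }c_n=0,\\
&E_{k\delta}E_{l\delta}=E_{l\delta}E_{k\delta}.
\end{align}
\end{xlem}

\begin{pf}
Let $c_{i-1}<c_i$. By \ref{hall}(a),
$$u_{c-t\eps_i}\circ u_{t\eps_i}
=\sum_{p=0}^{c_{i-1}}\qb{c_i-p}{t-p}u_{N_{p\eps_i}}\qquad(0\le t\le c_i).$$
The $q$-binomial theorem gives
$$\sum_tq^{\binom t2}(-X)^t\qb{c_i-p}{t-p}
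=q^{\binom p2}(-X)^p\prod_{h=p}^{c_i-1}(1-q^hX),$$
which vanishes at $X=q^{1-c_i}$ since $p<c_i$. This yields a linear
relation in which the term $t=0$, namely $u_c$, has coefficient $1$.
That proves (a). If $c_i>c_{i+1}$ then
$u_{t\eps_i}\circ u_{c-t\eps_i}=\sum_{p=0}^{c_{i+1}}
\qb{c_i-p}{t-p}u_{N_{p\eps_{i+1}}}$, and (b) follows in the same way.

In the product in (c) all extensions split and the filtration is
unique. For (d), write $(h)!$ for the $q$-factorial. The coefficient
of $u_{N_r}$ in $u_{k\delta}\circ u_{l\delta}$ is zero unless all
$r_j\le\min(k,l)$, and then it is
$\prod_j(k+l-r_j-r_{j+1})!\big/\prod_j(l-r_j)!\,(k-r_j)!$. This is
symmetric in $k$ and $l$, and the twist is trivial in these degrees.
\end{pf}

\subsection{}\label{comm}
\begin{xlem}
For $a\in\N^I$ the identity
\begin{equation}
E_af_i-f_iE_a=[\tK_i;a_{i+1}-a_i+1]\,E_{a-\eps_i}
\end{equation}
holds in $\U$. If $\la\in\Z^I$ and
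$D=(\la_i-a_i)-(\la_{i+1}-a_{i+1})$, then in $\Ud$
\begin{align}
1_\la E_af_i^{(t)}&=\sum_{s=0}^t\vb{D+t}s1_\la f_i^{(t-s)}E_{a-s\eps_i},\\
1_\la f_i^{(t)}E_a&=\sum_{s=0}^t\vb{-D-t}s1_\la E_{a-s\eps_i}f_i^{(t-s)}.
\end{align}
\end{xlem}

\begin{pf}
The difference of the two sides of (a) lies in $\U^0\U^+$, so it has
the form $\sum_Mp_M(K)u_M$ with $M$ of dimension vector $a-\eps_i$.
For $\la\ge a+\delta$ the $\chi_{\la,M}$ are linearly independent in
the Schur algebra of degree $|\la|$. A Laurent polynomial which
vanishes at $(v^{\la_j})_j$ for all such $\la$ is zero. It is
therefore enough to check (a) at pairs $(L,L'')$ with $L$ of type
$\la\ge a+\delta$.

Put $b=\la-a$ and $\kappa=v^{-a\cdot b-b_{i+1}-a_i+1}$. By
\ref{schur}(a), the values of $E_af_i$ and $f_iE_a$ at $(L,L'')$ are
$\kappa N_1$ and $\kappa N_2$, where
\begin{align*}
N_1&=\#\{L'\subseteq L\cap L'':\ L/L'\cong M_a,\ L''/L'\cong M_{\eps_i}\},\\
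N_2&=\#\{L'\supseteq L+L'':\ L'/L''\cong M_a,\ L'/L\cong M_{\eps_i}\}.
\end{align*}
If $L''\not\subseteq L$, the only candidates are $L\cap L''$ and
$L+L''$ respectively, and $N_1=N_2$ by the isomorphism theorem. If
$L''\subseteq L$, both numbers are zero unless
$L/L''\cong M_{a-\eps_i}$. In that case $N_1$ counts hyperplanes in
$L''_i/L_{i-1}$, which has dimension $b_i+1$, and $N_2$ counts lines
in $L''_{i+1}/L_i$, which has dimension $b_{i+1}$. Hence
$$\kappa(N_1-N_2)=\kappa\,\frac{q^{b_i+1}-q^{b_{i+1}}}{q-1}
=[b_i-b_{i+1}+1]\,v^{-(a-\eps_i)\cdot(b+\eps_i)},$$
and this is the value of the right side of (a).

Formulas (b) and (c) follow from (a) by induction on $t$. For (b),
multiply on the right by $f_i$. For (c), multiply the formula for
$\la+\alpha_i$ on the left by $f_i$. Then use
$$[t+1-s]\vb Ns+[N+t+2-s]\vb N{s-1}=[t+1]\vb{N+1}s,$$
with $N=D+t$ and $N=-D-t-2$ respectively.
\end{pf}

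\subsection{}\label{whit}
\begin{xlem}
There is a unique family $w_a\in\U'^+$, with $w_a$ of degree $a$,
satisfying \ref{not}(b). The $w_{k\delta}$ commute with each other.
The ring $\Q(v)[z_s^+:s\ge1]$ has algebraically independent generators
$y_k$ of degree $k\delta$ $(k\ge1)$ such that, with $y_0=1$,
\begin{equation}
E_a=\sum_{k\ge0}y_kw_{a-k\delta}\qquad(a\in\N^I).
\end{equation}
\end{xlem}

\begin{pf}
Let $w_a$ be the image of $E_a$ under the projection $\U\to\U'$ which
kills all $z_s^\pm$. Then \ref{not}(b) and the commutativity follow
from \ref{comm}(a) and \ref{serre}(d). An element of $\U'^+$ of
nonzero degree which commutes with all $f_i$ is zero
\cite[1.2.15, 3.1.6, 33.1]{Lu1}. This gives uniqueness. It also shows
that the elements of $\U^+$ commuting with all $f_i$ are the
polynomials in the $z_s^+$.

We prove (a) by induction on $|a|$. By \ref{comm}(a), \ref{not}(b) and
the inductive hypothesis, the element
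$$E_a-\sum_{k:\ k\delta\ne a}y_kw_{a-k\delta}$$
commutes with all $f_i$. So it is zero if $a\notin\N\delta$, and if
$a=k\delta$ we take it as the definition of $y_k$. The $E_a$ generate
$\U^+$ by Lemma \ref{basis}, so the $y_k$ generate
$\Q(v)[z_s^+:s\ge1]$. Comparing degrees, $y_k$ is a nonzero multiple
of $z_k^+$ plus a polynomial in $z_1^+,\dots,z_{k-1}^+$. Thus the
$y_k$ are algebraically independent.
\end{pf}

\section{The algebra $\B_d$}

Let $\B_d$ be the algebra defined by the generators and relations of
Theorem \ref{T1}. In this section we define all the elements $E_a$ in
$\B_d$ and show that $1_\la E_a=0$ unless $a\le\la$.

\subsection{}\label{deg}
An {\em algebra of degree $d$} is a unital $\A$-algebra $B$ with a
homomorphism $\Ud\to B$ under which $1_\la=0$ for $\la\notin\Lambda$
and $\sum_{\la\in\Lambda}1_\la=1$. In $B$ we write $E_a$ for
$\sum_{\la\in\Lambda}1_\la E_a$, and likewise for $F_a$ and $u_M$. As
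before, $\rho=\sum_{\la\in\Lambda}1_\la E_\la$. Any homomorphism of
$\Q(v)$-algebras $\U\to B$ under which \ref{not}(a) holds makes $B$ an
algebra of degree $d$.

The {\em defect} of the expression $1_\la E_a$ is
$\max_i(a_i-\la_i)$. We call $B$ {\em polynomial} if every
$1_\la E_a$ of positive defect is zero in $B$. Both $\Sz$ and $\bS$
are polynomial.

\subsection{}\label{defect}
\begin{xlem}
In an algebra of degree $d$, an element $1_\la E_a$ of defect at least
$j$ lies in the ideal generated by the elements $1_\nu E_{k\delta}$
with $\nu\in\Lambda$ and $\min\nu+j\le k\le\min a$.
\end{xlem}

\begin{pf}
We use induction on $|a|$. There is nothing to prove if
$\la\notin\Lambda$ or $a\in\N\delta$. Otherwise choose $h$ with
$a_h-\la_h\ge j$. Since $I$ is cyclic and $a$ is not constant, there
are $i$ and $i'$ with $a_{i-1}<a_i$ and $a_{i'}>a_{i'+1}$. Clearly
$i\ne i'+1$, so one of $i$, $i'+1$ differs from $h$.

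If $i\ne h$, then \ref{serre}(a) writes $1_\la E_a$ as a combination
of the elements $1_\la E_{a-t\eps_i}e_i^{(t)}$ with $t\ge1$. If
$i'+1\ne h$, then \ref{serre}(b) writes it as a combination of the
elements $e_{i'}^{(t)}1_{\la-t\alpha_{i'}}E_{a-t\eps_{i'}}$ with
$t\ge1$. The difference $a-\la$ changes only at $i$ in the first case
and only at $i'+1$ in the second. So the defect is still at least $j$,
and the inductive hypothesis applies.
\end{pf}

We call $g\in1_\nu B1_\la$ {\em invertible} if $gg'=1_\nu$ and
$g'g=1_\la$ for some $g'\in1_\la B1_\nu$. Let $s_i\la$ be $\la$ with
the entries $i$ and $i+1$ interchanged. A {\em move} replaces
$\la\in\Lambda$ by $\la+\alpha_i$, for an $i$ with $\la_i<\la_{i+1}$.

\subsection{}\label{sl2}
\begin{xlem}
Let $\U'_d\to B$ be a homomorphism of $\Q(v)$-algebras with image $C$.

{\rm(a)} If $\nu\in\Lambda$ and $t=\nu_i-\nu_{i+1}\ge0$, then
$1_\nu e_i^{(t)}1_{s_i\nu}$ and $1_{s_i\nu}f_i^{(t)}1_\nu$ are
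invertible, with inverses in $C$. In particular
$1_\la\in1_\la f_iC$ if $\la_i<\la_{i+1}$.

{\rm(b)} Every $\la\in\Lambda$ can be taken to a balanced element by
moves, and $1\in C1_\nu C$ for every balanced $\nu$.

{\rm(c)} Let $z\in B$ have weight $\beta$, with $|\beta|=0$, and
commute with all $f_i$. If $\beta\ne0$ then $z=0$. If $\beta=0$ then
$z$ commutes with $C$.
\end{xlem}

\begin{pf}
Under left multiplication by $e_i,f_i,\tK_i^{\pm1}$, both $B$ and $C$
are integrable $\U_v(\mathfrak{sl}_2)$-modules. So they are direct
sums of finite-dimensional simple modules.

(a) It follows that $e_i^{(t)}:1_{s_i\nu}C\to1_\nu C$ and
$f_i^{(t)}:1_\nu C\to1_{s_i\nu}C$ are bijective. Their inverses are
maps of right $C$-modules, and hence are left multiplications.

(b) Let $\la$ be unbalanced. Among the largest entries choose one,
$\la_{i+1}$, whose cyclic distance from a preceding smallest entry is
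least. Then $\la_i<\la_{i+1}$. If the difference is at least $2$, the
move at $i$ lowers $\la\cdot\la$. If it is $1$, then $\la_i$ is not a
smallest entry, and the move is a transposition which shortens that
distance. So the process ends at a balanced element. By (a),
$1_\la\in C1_{\la+\alpha_i}C$ for each move, and $C1_\nu C$ is
unchanged when $\nu$ is permuted. The balanced elements are
permutations of each other, and the last claim follows.

(c) Let $u\in B$ be a highest weight vector of weight $h$ for the
$i$th copy of $\U_v(\mathfrak{sl}_2)$. Then $zu$ has weight
$h+\beta_i-\beta_{i+1}$ and is killed by $f_i^{h+1}$. If $\beta\ne0$,
choose $i$ with $\beta_i>\beta_{i+1}$. Then $zu=0$, and since the
vectors $f_i^pu$ span $B$ we get $z=0$. If $\beta=0$, then $e_izu=0$.
So $z$ commutes with $e_i$ on all the vectors $f_i^pu$.
\end{pf}

Until the end of the section $B$ is a $\Q(v)$-algebra of degree $d$.
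For $j\ge1$ consider the statement
\begin{center}
$P(j)$: \quad $1_\la E_a=0$ whenever $\min a\le m+1$ and the defect is
at least $j$.
\end{center}
The next lemma shows that under $P(j+1)$ the elements
$1_\la E_{\la+j\delta}$ behave like the components of $\rho$.

\subsection{}\label{R}
\begin{xlem}
Let $j\ge0$ and assume $P(j+1)$. For $\la\in\Lambda$ with
$\min\la+j\le m+1$ put $R_\la=1_\la E_{\la+j\delta}\in1_\la B1_{\tau\la}$.

{\rm(a)} There is an invertible $g\in1_{\tau\la}C1_\la$, with inverse
in $C$, such that $R_\la g=1_\la E_{(\min\la+j)\delta}$.

{\rm(b)} Let $\la'=\la+\alpha_i$ arise from $\la$ by a move, with
$\min\la'+j\le m+1$. If $R_{\la'}=0$ then $R_\la=0$.
\end{xlem}

\begin{pf}
Suppose that $\min a\le m+1$ and $a_{i+1}=\la_{i+1}+j$. Then
$1_\la f_iE_a=f_i1_{\la+\alpha_i}E_a$ is zero by $P(j+1)$, so
\ref{comm}(a) gives
$$1_\la E_af_i=[\la_i+j-a_i+1]\,1_\la E_{a-\eps_i}.\leqno(*)$$

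(a) Put $p=\min\la$ and $b=\la-p\delta$. After a cyclic renumbering we
may assume $\la_n=p$. Starting from $a=\la+j\delta$, apply $(*)$ first
$b_1$ times with $i=1$, then $b_2$ times with $i=2$, and so on up to
$i=n-1$. At each step $a_{i+1}$ has not yet been changed, and
$a_n=p+j\le m+1$. The coefficients for a given $i$ are
$[1],\dots,[b_i]$. Hence
$$R_\la f_1^{(b_1)}\cdots f_{n-1}^{(b_{n-1})}=1_\la E_{(p+j)\delta}.$$
Let $g=1_{\tau\la}f_1^{(b_1)}\cdots f_{n-1}^{(b_{n-1})}$. We have
$\tau\la=(p,\la_1,\dots,\la_{n-1})$, and as $1_{\tau\la}$ passes to
the right the $i$th factor interchanges $p$ and $\la_i$. So each
factor is of the form considered in \ref{sl2}(a), and $g$ is
invertible.

(b) By $(*)$ we have
$R_\la f_{i+1}=1_\la E_{\la+j\delta-\eps_{i+1}}$. Now take
$a=\la'+j\delta$. Then $1_\la E_a=0$ by $P(j+1)$, and \ref{comm}(a)
gives $-1_\la f_iE_a=[-1]\,1_\la E_{a-\eps_i}$. As
$a-\eps_i=\la+j\delta-\eps_{i+1}$, this says
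$$f_iR_{\la'}=R_\la f_{i+1}.$$
Since $(\tau\la)_{i+1}<(\tau\la)_{i+2}$, we have
$1_{\tau\la}\in1_{\tau\la}f_{i+1}C$ by \ref{sl2}(a). Thus
$R_\la\in f_iR_{\la'}C$.
\end{pf}

\subsection{}\label{prop}
\begin{xthm}
Let $B$ be a $\Q(v)$-algebra of degree $d$ in which
$E_{(m+1)\delta}=0$. Then $1_\la E_a=0$ whenever $a\not\le\la$ and
$\min a\le m+1$.
\end{xthm}

\begin{pf}
The assertion is $P(1)$. We prove $P(j)$ by descending induction on
$j$. Lemma \ref{defect} gives $P(m+2)$, because in that case the list
of generators is empty.

Let $1\le j\le m+1$ and assume $P(j+1)$. If $\min\la=m+1-j$, then
$R_\la=0$ by \ref{R}(a) and the hypothesis. Suppose that
$\min\la<m+1-j$, and follow a sequence of moves from $\la$ to a
balanced element. Each move changes the least entry by at most $1$,
and at the end that entry is $m\ge m+1-j$. Stop at the first $\nu$
with $\min\nu=m+1-j$. Then $R_\nu=0$, and repeated use of \ref{R}(b)
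gives $R_\la=0$.

By \ref{R}(a) it follows that $1_\la E_{k\delta}=0$ whenever
$k=\min\la+j\le m+1$. For $\min\la+j<k\le m+1$ the same holds by
$P(j+1)$. Lemma \ref{defect} now gives $P(j)$.
\end{pf}

\subsection{}\label{poly}
\begin{xthm}
The natural map $\U'[y_1,\dots,y_{m+1}]\to\B_d$ extends to a
homomorphism $\U\to\B_d$ under which $E_{k\delta}=0$ for all $k>m$.
This makes $\B_d$ a polynomial algebra of degree $d$.
\end{xthm}

\begin{pf}
By Lemma \ref{whit}, any choice of central values for the $y_k$
($k\ge m+2$) and the $z_s^-$ defines an extension. The $z_s^-$ will
play no part, and we send them to $0$.

Let $k\ge m+2$, and suppose that $y_1,\dots,y_{k-1}$ have been given
central values for which $E_{l\delta}=0$ when $m<l<k$. For the moment
send the other $y_l$ to $0$. By Theorem \ref{prop} and Lemma
\ref{defect}, $1_\la E_a=0$ whenever $a\not\le\la$ and $\min a<k$.
Since $|k\delta-\eps_i|>d$, we get $E_{k\delta-\eps_i}=0$ for all $i$.
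By \ref{comm}(a) the present image
$$z=\sum_{l<k}y_lw_{(k-l)\delta}$$
of $E_{k\delta}$ commutes with all $f_i$, and so with $\U'_d$ by
\ref{sl2}(c). It commutes with $y_1,\dots,y_{m+1}$. It therefore
commutes with $1_\mu E_{m\delta}$ and with the inverse $x$ of that
element. So $z$ is central, and we send $y_k$ to $-z$. This makes
$E_{k\delta}=0$ without changing $E_{l\delta}$ for $l<k$.

The last assertion follows from Theorem \ref{prop} and Lemma
\ref{defect}.
\end{pf}

\section{Identifications}

In this section we prove Theorems \ref{T1}, \ref{T2} and \ref{T3}. The
first two lemmas will also be used over $\A$.

\subsection{}\label{rhof}
\begin{xlem}
In a polynomial algebra of degree $d$ we have
$$\rho f_{i+1}^{(t)}=f_i^{(t)}\rho=\sum_{\la\in\Lambda}1_\la E_{\la-t\eps_{i+1}}.$$
\end{xlem}

\begin{pf}
Apply \ref{comm}(b) at the vertex $i+1$ with $a=\la$, so that $D=0$.
For $s<t$ the factor
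$1_{\la+(t-s)\alpha_{i+1}}E_{\la-s\eps_{i+1}}$ has positive defect, as
one sees at the vertex $i+2$. Only the term $s=t$ remains, and it is
$1_\la E_{\la-t\eps_{i+1}}$.

Next, $1_\la f_i^{(t)}\rho=1_\la f_i^{(t)}E_a$ with
$a=\la+t\alpha_i$. If $\la_{i+1}<t$ this is zero, and so is
$1_\la E_{\la-t\eps_{i+1}}$. Otherwise apply \ref{comm}(c), with
$D=-2t$. For $s<t$ the factor $1_\la E_{a-s\eps_i}$ has positive
defect, and the term $s=t$ is again $1_\la E_{\la-t\eps_{i+1}}$.
\end{pf}

\subsection{}\label{crit}
\begin{xlem}
Let $\Bbbk$ be $\A$ or $\Q(v)$, let $B$ be a polynomial
$\Bbbk$-algebra of degree $d$, and let $B^+$ be the subalgebra spanned
over $\Bbbk$ by the $1_\la u_M$. Let $\phi:B\to\Bbbk\otimes\Sz$ be a
homomorphism which agrees with $\xi$ on these elements.

{\rm(a)} $\phi$ maps $B^+$ isomorphically onto $\Bbbk\otimes\Sz^+$.
Hence $\rho B^+=B^+\rho$. If $\Bbbk=\Q(v)$, then also $\rho C=C\rho$,
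where $C$ is the image of $\U'$ in $B$.

{\rm(b)} If $\rho$ is invertible in $B$, then $\phi$ maps the
subalgebra $B^+[\rho^{-1}]$ isomorphically onto $\Bbbk\otimes\Sz$.
This subalgebra contains all $f_i^{(t)}$.
\end{xlem}

\begin{pf}
By Lemma \ref{basis} and polynomiality, $B^+$ is spanned by the
products $1_\la E_{a^1}\cdots E_{a^p}$ over normal sequences with
$a^1\le\la$. By the same lemma their images are a basis. So the first
two identities of \ref{schur}(b) and the first of \ref{schur}(c) hold
in $B^+$. With Lemma \ref{rhof} this proves (a).

In (b), every element of $B^+[\rho^{-1}]$ has the form $\rho^{-N}h$
with $h\in B^+$. So $\phi$ is injective on this subalgebra, and it is
onto by \ref{schur}(c). Finally $\rho f_i^{(t)}\in B^+$ by Lemma
\ref{rhof}.
\end{pf}

\subsection{}
We now prove Theorem \ref{T1}. The elements $\xi(y_k)$ are central in
$\bS$, and $E_{(m+1)\delta}=0$ there because $n(m+1)>d$. Lemma
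\ref{R}(a) with $j=0$ gives
\begin{equation}
1_\mu\rho\,g=1_\mu E_{m\delta},
\end{equation}
with $g$ invertible, in every polynomial $\Q(v)$-algebra of degree
$d$. Hence $1_\mu E_{m\delta}$ is invertible in $1_\mu\bS1_\mu$, and
we obtain a homomorphism $\phi:\B_d\to\bS$.

Give $\B_d$ the structure found in Theorem \ref{poly}. For $k>m+1$ we
have $E_{k\delta}=0$ in both algebras, so $\phi(y_k)=\xi(y_k)$ by
\ref{whit}(a) and induction. Thus $\phi$ agrees with $\xi$ on all
$1_\la u_M$, and Lemma \ref{crit} applies.

By (a) and \ref{T1}(b), the element $1_\mu\rho=\rho1_{\tau\mu}$ of
$1_\mu\B_d1_{\tau\mu}$ is invertible. So $1_\mu\in\rho\B_d$ and
$1_{\tau\mu}\in\B_d\rho$. By \ref{sl2}(b) and \ref{crit}(a),
$$1\in C1_\mu C\subseteq C\rho\B_d=\rho\B_d,\qquad
1\in C1_{\tau\mu}C\subseteq\B_d\rho C=\B_d\rho.$$
Hence $\rho$ is invertible in $\B_d$. The subalgebra
$\B_d^+[\rho^{-1}]$ contains $C$, the $y_k$, and
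$x=g^{-1}\rho^{-1}1_\mu$, so it is all of $\B_d$. By \ref{crit}(b),
$\phi$ is an isomorphism.

\subsection{}
Let $B$ be the algebra presented in Theorem \ref{T2}. Its relations
hold in $\B_d$ for the elements \ref{whit}(a), by \ref{comm}(a) and
\ref{serre}(d). This gives a homomorphism $B\to\B_d$.

To construct the inverse, repeat in $B$ the induction in the proof of
Lemma \ref{whit}, now using \ref{sl2}(c). The weight $a-\tau a$ is
nonzero unless $a\in\N\delta$. We obtain elements $y_1,\dots,y_{m+1}$
of $B$ which commute with $\U'_d$ and satisfy \ref{whit}(a) for all
$a\le(m+1)\delta$. Since the $w_{k\delta}$ commute, \ref{T2}(c) reads
$$\sum_{k'\le k,\ l'\le l}(y_{k'}y_{l'}-y_{l'}y_{k'})\,
w_{(k-k')\delta}\,w_{(l-l')\delta}=0.$$
Induction on $k+l$ shows that the $y_k$ commute with each other. They
then commute with all $E_a$, and so with $x$. Thus the relations of
Theorem \ref{T1} hold in $B$, and the resulting map $\B_d\to B$ is
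inverse to the first. This proves Theorem \ref{T2}.

\subsection{}\label{pf3}
We next record a consequence of \ref{serre}(c). Let $\la\in\Lambda$
and $p=\min\la$. Then
\begin{equation}
\begin{gathered}
1_\la E_{\la-p\delta}\text{ is, up to a power of $v$, a product of elements }
1_\nu e_i^{(t)}1_{s_i\nu},\\
\text{where $\nu$ is a permutation of $\la$ and }t=\nu_i-\nu_{i+1}\ge0.
\end{gathered}
\end{equation}
Indeed, if we number $I$ so that $\la_n=p$, then the factor
$e_i^{(\la_i-p)}$ interchanges $\la_i$ and $p$.

Let $B$ be the quotient of $\U$ in Theorem \ref{T3}. Its relations
hold in $\bS$ by \ref{schur}, so $\xi$ induces $\phi:B\to\bS$. By
Theorem \ref{prop} and Lemma \ref{defect}, $B$ is polynomial. It is
generated by $C$ and central elements, so $\rho B=B\rho$ is an ideal.
This ideal contains
$$1_\mu\rho F_{m\delta}=1_\mu E_{\mu-m\delta}$$
(for $m=0$ the equality is trivial). By (a) and \ref{sl2}(a) it
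contains $1_\mu$, and by \ref{sl2}(b) it contains $1$. So $\rho$ is
invertible.

By \ref{T3}(b), the subalgebra $B_1=B^+[\rho^{-1}]$ contains
$1_{\tau\mu}F_{k\delta}$ for all $k$. It also contains $C$. Since
$F_{k\delta}=\sum_ly_l^-w^-_{(k-l)\delta}$, induction on $k$ gives
$1_{\tau\mu}y_k^-\in B_1$. As $y_k^-$ is central and
$1\in C1_{\tau\mu}C$, we get $y_k^-\in B_1$. Hence $B_1=B$, and $\phi$
is an isomorphism by \ref{crit}(b).

It remains to show that no relation is redundant. Let $d'=d-nm$ and
$\xi'=\xi_{d'}$. Choose scalars $c_k$ ($k\in\Z$) with $c_0=1$. Define a
homomorphism $\theta$ from $\U$ to $\widehat S_v(n,d')$ which agrees
with $\xi'$ on $e_i$ and $f_i$, by
$$K_i\mapsto v^m\xi'(K_i),\qquad
y_k\mapsto\sum_{l=0}^kc_l\,\xi'(y_{k-l}),\qquad
y_k^-\mapsto\sum_{l=0}^kc_{-l}\,\xi'(y^-_{k-l}).$$
It respects \ref{not}(a) and sends $1_\mu$ to $1_{\mu-m\delta}$.
Because $d'<n$, we have $\xi'(E_a)=\xi'(F_a)=0$ for $a\ge\delta$. So
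\ref{whit}(a) gives
$$\theta(E_a)=c_p\,\xi'(E_{a-p\delta})\quad(p=\min a),\qquad
\theta(F_{k\delta})=c_{-k}.$$
Also $1_{\mu-m\delta}\,\xi'(E_{\mu-m\delta})\ne0$. Under $\theta$ the
relations \ref{T3}(a) and \ref{T3}(b) therefore become
$$c_k=0\ \ (k>m),\qquad c_mc_{-k}=c_{m-k}\ \ (1\le k\le m),\qquad
c_mc_{-k}=0\ \ (k>m).$$
Fix $c_0=\dots=c_m=1$. Each of these equations then involves one
unknown, and no two involve the same one. So any one of them can fail
while the others hold. This completes the proof of Theorem \ref{T3}.

\subsection{Remark}
Relation \ref{T1}(a) expresses $y_{m+1}$ through the other generators,
so its content is that $w_{(m+1)\delta}+\dots+y_mw_\delta$ is central.
This leaves the $m+1$ generators $y_1,\dots,y_m,x$ besides those of
$\U'$. If $d=nm>0$, fewer will not do. Indeed, setting $e_i=f_i=0$ and
$K_i=v^m$ maps $\bS$ onto $\Q(v)[y_1,\dots,y_m,y_m^{-1}]$, and $\U'$
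goes to the scalars. This ring has dimension $m$ and is not a
polynomial ring, so it is not generated by $m$ elements.

\section{The integral reduction}

Here we work over $\A$ and establish Theorems \ref{T4}, \ref{T5} and
\ref{T6}.

\subsection{}
Let $B$ be the quotient of $\Ud$ in Theorem \ref{T4}. Its relations
hold in $\Sz$ by \ref{schur}, so $\xi$ induces $\phi:B\to\Sz$. By
Lemma \ref{defect}, $B$ is a polynomial algebra of degree $d$.

By Lemma \ref{basis} and \ref{serre}(a), the $\A$-algebra $H$ is
generated by the $e_i^{(t)}$ and the $E_{k\delta}$. Hence $B$ is
generated by $B^+$, the $f_i^{(t)}$ and the $F_{k\delta}$. Relation
\ref{T4}(c) says that $\rho F_{k\delta}=F_{k\delta}\rho\in B^+$. With
Lemmas \ref{rhof} and \ref{crit}(a) this gives $\rho B=B\rho$. If
$\rho$ is invertible it also gives $B=B^+[\rho^{-1}]$, and then the
theorem follows from \ref{crit}(b). So it is enough to show that
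$\overline B=B/\rho B$ is zero.

Suppose not. Choose $\la\in\Lambda$ with $1_\la\ne0$ in $\overline B$
and $\la\cdot\la$ as large as possible, and put $p=\min\la$. In
$\overline B$ we have
$$1_\la E_{\la-p\delta}=1_\la\rho F_{p\delta}=0.$$
Let $\nu$ be a permutation of $\la$ with $t=\nu_i-\nu_{i+1}\ge0$. By
\ref{comm}(b),
$$1_\nu e_i^{(t)}f_i^{(t)}
=1_\nu+\sum_{r=1}^t\vb trf_i^{(r)}1_{\nu+r\alpha_i}e_i^{(r)}.$$
For $r\ge1$ we have
$(\nu+r\alpha_i)\cdot(\nu+r\alpha_i)>\la\cdot\la$, so the sum is zero
in $\overline B$. Thus each factor in \ref{pf3}(a) has a right inverse
in $\overline B$, and
$1_\la\in1_\la E_{\la-p\delta}\overline B=0$. This contradiction
proves Theorem \ref{T4}.

\subsection{}
We turn to the reduction formula \ref{T5}(a). For integers $r\le r'$
put $\Pi_r^{r'}(X)=\prod_{r\le h<r'}(1-q^hX)$, and put
$\Pi_{r'}^r=1/\Pi_r^{r'}$, regarded as a power series. Then
$\Pi_r^{r'}\Pi_{r'}^{r''}=\Pi_r^{r''}$ for all $r,r',r''$. We use the
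$q$-binomial theorem in the two forms
\begin{align}
\Pi_r^{r'}(X)&=\sum_{h\ge0}(-1)^hv^{h(r+r'-1)}\vb{r'-r}hX^h&&(r\le r'),\\
1/\Pi_r^{r+N+1}(X)&=\sum_{h\ge0}q^{rh}\qb{N+h}hX^h&&(N\in\Z).
\end{align}

Let $a,b,s$ be as in Theorem \ref{T5} and put $c=a+b$. With commuting
variables $X_j$ ($j\in I$), set
$$G=\sum_{0\le b'\le c}\ \prod_jq^{\binom{b'_j}2}(-X_j)^{b'_j}\
u_{c-b'}\circ u_{b'}.$$
By \ref{hall}(a) and (a),
\begin{equation}
G=\sum_r\ \prod_jq^{\binom{r_j}2}(-X_j)^{r_j}\,
\Pi_{r_j}^{c_j-r_{j+1}}(X_j)\ u_{N_r}.
\end{equation}
Define
\begin{align*}
Y&=\text{the coefficient of $X^b$ in }\
G\Big/\prod_j\Pi_{b_j-1}^{c_j-b_{j+1}}(X_j),\\
Y'&=\text{the coefficient of $X^{b-\delta}$ in }\
G\Big/\prod_j\Pi_{b_j}^{c_j-b_{j+1}+1}(X_j).
\end{align*}
Expand the denominators by (b), with $N=s_j$ in both cases, and write
$b'=b-k$. Using
$\binom{b_j-k_j}2+(b_j-1)k_j=\binom{b_j}2+\binom{k_j}2$ and
$|s|=|a|-|b|$, we find
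$$Y-(-1)^nq^{|a|}Y'=(-1)^{|b|}q^{\sum_j\binom{b_j}2}
\sum_{0\le k\le b}\gamma(s,k)\,u_{a+k}\circ u_{b-k}.$$
Since $\gamma(s,0)=1$, we have to show that $Y=(-1)^nq^{|a|}Y'$.

We compare the coefficients of $u_{N_r}$ by means of (c). Both are
zero unless $l=b-r\ge0$. In that case they are, up to a common factor,
$\prod_jA_j$ for $Y$ and $\prod_jA'_j$ for $Y'$, where
\begin{align*}
A_j&=\text{the coefficient of $X^{l_j}$ in }\
\Pi_{r_j}^{b_j-1}(X)\,\Pi_{c_j-b_{j+1}}^{c_j-r_{j+1}}(X),\\
A'_j&=\text{the coefficient of $X^{l_j-1}$ in }\
\Pi_{r_j}^{b_j}(X)\,\Pi_{c_j-b_{j+1}+1}^{c_j-r_{j+1}}(X).
\end{align*}
By hypothesis $b_j+b_{j+1}>c_j$ for some $j$, whereas
$r_j+r_{j+1}\le c_j$ for all $j$. So $l\ne0$.

Suppose first that some entry of $l$ is zero. The corresponding $A'_j$
is zero. There is also a $j$ with $l_j>0=l_{j+1}$. For this $j$ the
series defining $A_j$ is a polynomial of degree $l_j-1$, so $A_j=0$.
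Both products vanish.

Suppose now that $l\ge\delta$. Fix $j$, and put $\sigma=r_j+b_j-2$ and
$\eta=2c_j-b_{j+1}-r_{j+1}-1$. By (a),
\begin{align*}
A_j&=(-1)^{l_j}\sum_{h\ge1}v^{(l_j-h)\sigma+h\eta}
\vb{l_j-1}{h-1}\vb{l_{j+1}}h,\\
A'_j&=(-1)^{l_j-1}\sum_{h\ge1}v^{(l_j-h)(\sigma+1)+(h-1)(\eta+1)}
\vb{l_j}h\vb{l_{j+1}-1}{h-1}.
\end{align*}
For each $h$, the first product of binomial coefficients is
$[l_{j+1}]/[l_j]$ times the second. The exponents of $v$ differ by
$\eta-l_j+1=2(c_j-b_{j+1})+l_{j+1}-l_j$, which does not depend on $h$.
Hence
$$A_j=-q^{c_j-b_{j+1}}\,\frac{v^{l_{j+1}}[l_{j+1}]}{v^{l_j}[l_j]}\,A'_j.$$
In the product over the cycle $I$ the fractions cancel, and we get
$\prod_jA_j=(-1)^nq^{|a|}\prod_jA'_j$. This proves \ref{T5}(a).

\subsection{}
Formula \ref{T5}(a) applies exactly when $b\not\le\tau a$. It
therefore rewrites any word $u_{a^1}\circ\dots\circ u_{a^p}$ which is
not normal as a combination of words of the same total degree. In each
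new word, after factors $u_0$ are dropped, the sequence
$(|a^1|,|a^2|,\dots)$ is lexicographically larger. So the rewriting
stops, and the algebra defined by these relations is spanned by normal
words. Their images in $H$ are a basis by Lemma \ref{basis}. This
completes the proof of Theorem \ref{T5}.

Finally, let $T$ be the algebra presented in Theorem \ref{T6}. Its
relations hold in $\Sz$ by \ref{schur} and Theorem \ref{T5}, so there
is a homomorphism $T\to\Sz$. Let $T^+$ be the subalgebra generated by
the $1_\la$ and the $\chi_a$. By \ref{T6}(a) and \ref{T6}(b) it is
spanned by the words $1_\la\chi_{a^1}\cdots\chi_{a^p}$. By the
rewriting just described we need only normal sequences, and by
\ref{T6}(b) only those with $a^1\le\la$. Lemma \ref{basis} shows that
$T^+\to\Sz^+$ is an isomorphism. Hence $\rho T^+=T^+\rho$ and
$T=\bigcup_N\rho^{-N}T^+$. By \ref{schur}(c), the map $T\to\Sz$ is an
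isomorphism. A presentation is preserved by extension of scalars, and
Theorem \ref{T6} follows.

\begin{thebibliography}{DDF}

\bibitem[DDF]{DDF} B.~Deng, J.~Du and Q.~Fu, {\em A Double Hall
Algebra Approach to Affine Quantum Schur--Weyl Theory}, London Math.
Soc. Lecture Note Ser. 401, Cambridge Univ. Press, 2012.

\bibitem[Do]{Do} S.~Doty, Presenting generalized $q$-Schur algebras,
{\em Represent. Theory} 7 (2003), 196--213.

\bibitem[DG1]{DG1} S.~Doty and A.~Giaquinto, Presenting quantum Schur
algebras as quotients of the quantized universal enveloping algebra of
$\gl_2$, arXiv:math/0011164.

\bibitem[DG2]{DG2} S.~Doty and A.~Giaquinto, Presenting Schur
algebras, {\em Int. Math. Res. Not.} 2002, no.~36, 1907--1944.

\bibitem[DGS]{DGS} S.~Doty, A.~Giaquinto and J.~Sullivan, On the
defining relations for generalized $q$-Schur algebras, {\em Adv.
Math.} 221 (2009), 955--982.

\bibitem[DGr]{DGr} S.~Doty and R.~M.~Green, Presenting affine
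$q$-Schur algebras, {\em Math. Z.} 256 (2007), 311--345.

\bibitem[DF]{DF} J.~Du and Q.~Fu, The integral quantum loop algebra of
$\gl_n$, arXiv:1404.5679.

\bibitem[FL]{FL} Q.~Fu and M.~Liu, Presenting affine Schur algebras,
arXiv:1508.01920.

\bibitem[GV]{GV} V.~Ginzburg and E.~Vasserot, Langlands reciprocity
for affine quantum groups of type $A_n$, {\em Int. Math. Res. Not.}
1993, no.~3, 67--85.

\bibitem[Gr]{Gr} R.~M.~Green, The affine $q$-Schur algebra, {\em J.
Algebra} 215 (1999), 379--411.

\bibitem[Hu]{Hu} A.~Hubery, Symmetric functions and the centre of the
Ringel--Hall algebra of a cyclic quiver, {\em Math. Z.} 251 (2005),
705--719.

\bibitem[JS]{JS} B.~T.~Jensen and X.~Su, A geometric realisation of
$0$-Schur and $0$-Hecke algebras, arXiv:1207.6769.

\bibitem[Lu1]{Lu1} G.~Lusztig, {\em Introduction to Quantum Groups},
Birkh\"auser, 1993.

\bibitem[Lu2]{Lu2} G.~Lusztig, Aperiodicity in quantum affine $\gl_n$,
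{\em Asian J. Math.} 3 (1999), 147--177.

\bibitem[Ma]{Ma} I.~G.~Macdonald, {\em Symmetric Functions and Hall
Polynomials}, 2nd ed., Oxford Univ. Press, 1995.

\bibitem[MT]{MT} M.~Mackaay and A.-L.~Thiel, A diagrammatic
categorification of the affine $q$-Schur algebra $S(n,n)$ for $n>2$,
arXiv:1312.5958.

\bibitem[Mc]{Mc} K.~McGerty, Generalized $q$-Schur algebras and
quantum Frobenius, {\em Adv. Math.} 214 (2007), 116--131.

\bibitem[Sch]{Sch} O.~Schiffmann, The Hall algebra of a cyclic quiver
and canonical bases of Fock spaces, {\em Int. Math. Res. Not.} 2000,
no.~8, 413--440.

\bibitem[SSW]{SSW} Y.~Shen, L.~Song and W.~Wang, Affine and cyclotomic
$q$-Schur categories via webs, arXiv:2504.10270.

\bibitem[VV]{VV} M.~Varagnolo and E.~Vasserot, On the decomposition
matrices of the quantized Schur algebra, {\em Duke Math. J.} 100
(1999), 267--297.

\end{thebibliography}
\end{document}
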